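\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}

\title{On Weyl's bound and Cayley's operator\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract:} We give a short proof of Knop's version of
Weyl's polarization theorem in characteristic $p$, with its optimal degree
bound. First we show that every polynomial of degree less than $(p-1)m$ on
$m\times m$ matrices lies in the image of Cayley's operator
$\det(\partial/\partial x_{ij})$. The polarization theorem then follows from
Cramer's rule. The proof works over any field and needs only a commuting
family of polarization operators.
\end{quote}

\section{Introduction}

Let $V$ be a finite dimensional vector space over a field $k$. In
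characteristic zero, Weyl \cite[II.5]{We} showed that polynomials on
$\dim V$ copies of $V$ yield, by polarization, all polynomials on any larger
number of copies. This fails in characteristic $p$. Knop
\cite[Theorem~5.1]{Kn} determined the range in which it survives: if
$m\ge\dim V$, then $m$ copies suffice in all degrees $d\le(p-1)m$. From this
he deduced Weyl's theorem for vector invariants of finite groups
\cite[Theorem~6.1]{Kn}, on which his results about the regular representation
rest. We reprove both theorems here (Theorems~\ref{polar} and~\ref{weyl}).
The other subject of \cite{Kn}, the relative form of Noether's bound, is
neither treated nor used.

Knop's proof studies a counterexample which is minimal for a lexicographic
order on exponent matrices, built from column sums, row sums and entries. He
locates its first non-zero entry above an antidiagonal and applies a
polarization operator there. In characteristic $p$ the resulting coefficient
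may vanish. To deal with this case he cuts out a submatrix which depends on
the position of that entry, estimates its degree, and uses induction.

We know of no other proof of the optimal bound. Derksen and Makam
\cite[\S4]{DM} obtain statements of a similar kind from the theory of Schur
functors, assuming $p>2\dim V$ and using more copies in general. Grosshans
\cite{Gr} studies polarization in all degrees by means of $p$-root closures
and good filtrations. The usual proofs in characteristic zero depend on
Capelli's identity \cite{We} or on representations of $GL(n)$; see
\cite[\S3]{DM} and the recent exposition \cite{DFK}.

Our approach is to solve a single differential equation, $\Omega h=g$, where
$\Omega$ is Cayley's operator. This is done in section~\ref{cayley} by
removing one row and one column at a time, and it is the only place where the
characteristic matters. The coefficient we divide by is never zero, so no
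exceptional case occurs. In section~\ref{polarization}, the solution $h$ and
a cofactor expansion give a formula which expresses a given monomial through
polarization operators. Section~\ref{invariants} contains the application to
invariants.

Several ingredients are borrowed. Enlarging $V$ to dimension $m$, sorting
rows and columns by degree to find a short row, and the passage to invariants
in section~\ref{invariants} all come from \cite{Kn}. The operator $\Omega$ is
classical, and Capelli's identity, which we do not need, already relates it
to polarization. Grosshans \cite[Theorem~4]{Gr} applies Cramer's rule to the
matrix of coordinates and thereby polarizes up to a power of the determinant.
We apply it to the matrix of partial derivatives.

\section{The image of Cayley's operator}\label{cayley}

Throughout, $k$ is any field and $p$ is its characteristic, with the
convention that $p=\infty$ in characteristic zero. Consider polynomials in
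the entries of an $m\times m$ matrix $(x_{ij})$, where $m\ge1$. Put
$\partial_{ij}:=\partial/\partial x_{ij}$ and
\begin{equation}
\Omega:=\det(\partial_{ij})_{1\le i,j\le m}.
\end{equation}
Let $\Omega_{ij}$ be the cofactor of $\partial_{ij}$ in this determinant.

The \emph{type} of a monomial is the list of its degrees in the $m$ rows and
the $m$ columns. Since $\Omega$ lowers each of these degrees by one, its
image is graded by type.

\begin{lemma}\label{omega}
Every polynomial $g$ of degree less than $(p-1)m$ lies in the image of
$\Omega$.
\end{lemma}

\begin{proof}
We may assume that $g$ is a monomial, and we use induction on $m$. For $m=1$
the claim is that $x^a$ has an antiderivative if $a+1<p$, which is clear.

Let $m\ge2$. Permuting rows or columns changes $\Omega$ only by a sign. So we
may assume that $g$ has its smallest row degree in the last row and its
largest column degree in the last column. Then
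\begin{equation}\label{type}
\begin{aligned}
&\text{the degree in the last row is less than } p-1,\\
&\text{the total degree in the first $m-1$ columns is less than }(p-1)(m-1).
\end{aligned}
\end{equation}
We treat all monomials $g$ of this type, by descending induction on the
exponent $a$ of $x_{mm}$.

Write $g=x_{mm}^a\,u\,g'$, where $g'$ involves only the upper left
$(m-1)\times(m-1)$ block and $u$ only the off-diagonal entries of the last
row and column. By \eqref{type} and the induction on $m$, we have
$g'=\Omega_{mm}h'$ for a polynomial $h'$ in that block. Now
$\Omega=\partial_{mm}\Omega_{mm}+\Theta$, where $\Theta$ does not contain
$\partial_{mm}$. Hence
\begin{equation}
\Omega\bigl(x_{mm}^{a+1}uh'\bigr)=(a+1)\,g+x_{mm}^{a+1}\,\Theta(uh').
\end{equation}
Keep only the terms having the type of $g$. The left side stays in the image
of $\Omega$. The monomials left over from the last summand, if there are any,
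have exponent $a+1$ in $x_{mm}$, so they lie in the image by the descending
induction. Thus $(a+1)g$ lies in the image. By \eqref{type} we have $a+1<p$,
so $a+1$ is invertible in $k$.
\end{proof}

\section{Polarization by Cramer's rule}\label{polarization}

Let $\ell:=\dim V$ and $n\ge m$. We write $k[V^{\oplus n}]$ as the polynomial
ring in the entries of an $\ell\times n$ matrix $(x_{ij})$, whose columns are
the copies of $V$. The first $m$ columns generate the subring
$k[V^{\oplus m}]$. A subscript $d$ denotes the homogeneous component of
degree $d$. Let $\cP$ be the $k$-algebra with $1$ generated by the commuting
polarization operators
\begin{equation}
P_{sj}:=\sum_{i=1}^{\ell}x_{is}\,\partial_{ij},\qquad 1\le j\le m<s\le n.
\end{equation}
For a set $S$ of polynomials, $\cP S$ denotes the $\cP$-module it generates.

Note that $P_{sj}f$ is the coefficient of $t$ in the polynomial obtained from
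$f(v_1,\ldots,v_n)$ by the substitution $v_j\mapsto v_j+tv_s$. Suppose that
$k$ is infinite, as it is in \cite{Kn}. Then interpolation in $t$ shows that
every $GL(n)$-stable subspace is $\cP$-stable. Hence $\cP S$ is contained in
the $GL(n)$-module $\langle S\rangle_{GL(n)}$ generated by $S$.

\begin{theorem}\label{polar}
Assume $\dim V\le m\le n$ and $d\le(p-1)m$. Then
\begin{equation}
k[V^{\oplus n}]_d=\cP\,k[V^{\oplus m}]_d.
\end{equation}
In particular, if $k$ is infinite, then
$k[V^{\oplus n}]_d=\langle k[V^{\oplus m}]_d\rangle_{GL(n)}$.
\end{theorem}

\begin{proof}
Setting the variables of a row equal to zero commutes with all $P_{sj}$. So
it is enough to treat the case $\ell=m\ge1$. Form $\Omega$ and $\Omega_{ij}$
from the first $m$ columns. Cofactor expansion gives
$\sum_j\partial_{rj}\Omega_{ij}=\delta_{ri}\Omega$. Multiplying on the left
by $x_{rs}$ and summing over $r$, we obtain
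\begin{equation}\label{cramer}
\sum_{j=1}^m P_{sj}\,\Omega_{ij}=x_{is}\,\Omega\qquad(s>m).
\end{equation}

Let $f$ be a monomial of degree $d$, and let $e$ be its degree in the last
$n-m$ columns. We show $f\in\cP\,k[V^{\oplus m}]_d$ by induction on $e$, the
case $e=0$ being trivial. For $e>0$ write $f=u\,x_{is}\,g$, where $s>m$, $u$
is a monomial in the last $n-m$ columns, and $g\in k[V^{\oplus m}]$. Then
$\deg g=d-e<(p-1)m$. By Lemma~\ref{omega}, $g=\Omega h$ with
$h\in k[V^{\oplus m}]$ homogeneous of degree $d-e+m$. Since $P_{sj}$ commutes
with multiplication by $u$, equation \eqref{cramer} gives
\begin{equation}
f=\sum_{j=1}^m P_{sj}\bigl(u\,\Omega_{ij}h\bigr).
\end{equation}
Each $u\,\Omega_{ij}h$ has total degree $d$ and degree $e-1$ in the last
$n-m$ columns, so the induction hypothesis applies to it.
\end{proof}

\noindent\textbf{Remarks:} 1. Knop observes that his proof needs only
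polarization operators and permutations of columns. Theorem~\ref{polar} shows
that the permutations can be dropped, and that the operators $P_{sj}$ with
$j\le m<s$ are enough.

2. The bound on $d$ is optimal, as stated without proof in \cite[\S5]{Kn}.
Indeed, let $p<\infty$, $\ell\ge1$, $n>m$ and $d=(p-1)m+1$. The ideal
generated by all $x_{1j}^p$ and all $x_{ij}$ with $i>1$ is stable under
$GL(n)$ and $\cP$. It contains $k[V^{\oplus m}]_d$, but it does not contain
Knop's monomial $x_{1,m+1}(x_{11}\cdots x_{1m})^{p-1}$. It follows that the
bound in Lemma~\ref{omega} is optimal as well.

\section{Vector invariants of finite groups}\label{invariants}

Let $G$ be a finite group. Let $\beta_k(G)$ be the least number $b$, possibly
$\infty$, such that $k[W]^G$ is generated in degrees $\le b$ for every finite
dimensional $G$-module $W$. If $|G|\in k^\times$, then $\beta_k(G)\le|G|$ by
Fleischmann \cite{Fl} and Fogarty \cite{Fo}. Otherwise $\beta_k(G)=\infty$ by
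Richman \cite{Ri}.

Let $U$ and $V$ be finite dimensional $G$-modules. We let $\cP$ act on
$k[U\oplus V^{\oplus n}]=k[U]\otimes k[V^{\oplus n}]$ through the second
factor. This action commutes with $G$, because the substitutions
$v_j\mapsto v_j+tv_s$ do.

\begin{theorem}\label{weyl}
Assume $m\ge\dim V$ and $(p-1)m\ge\beta_k(G)$. If $S$ generates the algebra
$k[U\oplus V^{\oplus m}]^G$, then $\cP S$ generates the algebra
$k[U\oplus V^{\oplus n}]^G$ for every $n\ge m$. For infinite $k$, so does
$\langle S\rangle_{GL(n)}$.
\end{theorem}

\begin{proof}
By Richman's theorem, the hypothesis forces $|G|\in k^\times$. Let
$\rho:=|G|^{-1}\sum_{\sigma\in G}\sigma$, and let $B$ be the algebra
generated by $\cP S$. It consists of invariants and contains
$k[U\oplus V^{\oplus m}]^G$. It is $\cP$-stable because the $P_{sj}$ are
derivations.

Let $f$ be an invariant on $U\oplus V^{\oplus n}$ of degree at most
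$\beta_k(G)$. By Theorem~\ref{polar}, tensored with $k[U]$, we can write
$f=\sum_\nu D_\nu f_\nu$ with $D_\nu\in\cP$ and
$f_\nu\in k[U\oplus V^{\oplus m}]$. Then
\begin{equation}
f=\rho(f)=\sum_\nu D_\nu\,\rho(f_\nu)\in B.
\end{equation}
Such $f$ generate all invariants, so $B=k[U\oplus V^{\oplus n}]^G$. The last
assertion follows from
$\cP S\subseteq\langle S\rangle_{GL(n)}\subseteq k[U\oplus V^{\oplus n}]^G$.
\end{proof}

\end{document}
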